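# A short proof of the quantitative Chiti and Kohler–Jobin inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amato, Barbato, Cristoforoni, Masiello, Nitsch, Trombetti and Villone recently proved stability estimates for Chiti's reverse Hölder inequality and for the Kohler–Jobin inequality. Their proofs rest on the spectral stability theorems of Allen, Kriventsov and Neumayer. We derive both estimates from one direct level-set argument. The only stability result we use is the quantitative isoperimetric inequality, applied to a single set. We also improve the exponents for the eigenfunction distance and the γ-distance.

## 1. Results

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open. It need not be connected. All functions are extended by zero.

Let $\mathcal R_\Omega f\in H^1_0(\Omega)$ be the solution of $-\Delta v=f$ in $\Omega$. The torsion function is $w_\Omega=\mathcal R_\Omega1$, and the torsional rigidity is $T(\Omega)=\int w_\Omega$.

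Fix $1\le q<p<\infty$. Let $u\ge0$ be a first Dirichlet eigenfunction of $\Omega$. Let $z\ge0$ be the first eigenfunction of the centred ball with the same first eigenvalue $\lambda_1(\Omega)$. Normalize them by $\|u\|_q=\|z\|_q=1$. The scale-invariant deficits

$$
\delta_{\rm Ch}=\lambda_1(\Omega)^{\frac{n(q-p)}{2q}}\int(z^p-u^p),\qquad
\delta_{\rm KJ}=T(\Omega)^{\frac2{n+2}}\lambda_1(\Omega)-T(B_1)^{\frac2{n+2}}\lambda_1(B_1)
$$

are nonnegative by the theorems of Chiti [5] and Kohler-Jobin [9]. Define the scale-invariant distances

$$
\alpha_\gamma=\inf_B\frac{\|w_\Omega-w_B\|_1}{T(\Omega)},\qquad
\alpha_{\rm res}=\inf_B\frac{\|\mathcal R_\Omega-\mathcal R_B\|_{L^\infty\to L^2}}{T(\Omega)^{\frac{n+4}{2(n+2)}}},
$$

where $B$ ranges over the balls with $T(B)=T(\Omega)$.

### Previously known

To our knowledge, the best known estimates, and their only proofs, are those of [1, Theorems 1.1–1.3]:

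$$
\delta_{\rm Ch}\ge c\inf_y\|u-z(\cdot-y)\|_q^{(p+1)\max\{2,q\}},\qquad
\delta_{\rm KJ}\ge c\,\alpha_{\rm res}^4,\qquad
\delta_{\rm KJ}\ge c\,\alpha_\gamma^4. \tag{1}
$$

For each deficit, [1] constructs a superlevel set of $u$ that is almost optimal for the Faber–Krahn inequality. It then applies the eigenfunction or resolvent stability theorem of Allen, Kriventsov and Neumayer [2–4]. Those theorems depend on regularity theory for free boundary problems.

### What is new

**Theorem 1.** There is $c=c(n,p,q)>0$ such that
$$\delta_{\rm Ch}\ge c\,\inf_y\|u^q-z^q(\cdot-y)\|_1^2 .$$

**Theorem 2.** There are $c,c'>0$, depending only on $n$, such that
$$\delta_{\rm KJ}\ge c\,\alpha_\gamma^2\ge c'\alpha_{\rm res}^4 .$$

These theorems imply all of (1). Indeed, $|u-z|^q\le|u^q-z^q|$, so Theorem 1 gives
$$\delta_{\rm Ch}\ge c\inf_y\|u-z(\cdot-y)\|_q^{2q}.$$
This distance is at most $2$, and $2q<(p+1)\max\{2,q\}$, so the first estimate in (1) follows. The other two follow from Theorem 2 and $\alpha_\gamma\le2$.

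Our proof does not use any quantitative Faber–Krahn inequality, the Hong–Krahn–Szegő inequality or the Kohler–Jobin rearrangement. It needs no separate argument for disconnected sets. The Chiti and Kohler–Jobin inequalities themselves are reproved along the way.

We use textbook tools: the coarea formula, the isoperimetric and Pólya–Szegő inequalities, and basic elliptic theory. The one further input is the following theorem of Fusco, Maggi and Pratelli [7], proved with an explicit constant in [6]. Here $P$ denotes perimeter.

> If $E$ has finite perimeter and $|E|=|B_r|$, then for some $y\in\mathbb R^n$,
> $$\left(\frac{|E\triangle B_r(y)|}{|B_r|}\right)^2\le C_n\left(\frac{P(E)}{P(B_r)}-1\right).\tag{2}$$

The idea of propagating asymmetry along level sets by a differential inequality is due to Guerra, Machado and Ramos [8]. They treat the torsion function, using optimal centres and the strong isoperimetric inequality of Fusco and Julin. Our version, Lemma 4, keeps the centre fixed and needs only the classical isoperimetric inequality. The computation (4) is essentially Talenti's [10], and (7) is a Sturm-type form of Chiti's comparison. Testing the torsion with a function of $u$ is part of Kohler-Jobin's method [9]. We use one fixed such function, which reduces her inequality to Chiti's by convexity.

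### The common estimate

In Sections 2–4 we scale so that $\lambda_1(\Omega)=1$. Then $z$ is a fixed radial function on a fixed ball $B_R$. Put $M=z(0)$.

**Proposition 3.** We have $u\le M$. Let $\Phi\in C^1([0,M^q])$ be strictly convex with $\Phi(0)=0$. Then, after a translation of $\Omega$,
$$
\|u^q-z^q\|_1^2\le C\,\delta_\Phi,\qquad \delta_\Phi:=\int\big(\Phi(z^q)-\Phi(u^q)\big),
$$
where $C=C(n,q,\Phi)$.

Theorem 1 is the case $\Phi(s)=s^{p/q}$. Theorem 2 will use $q=1$ and another $\Phi$. Below, $c$ and $C$ are positive constants depending only on $n,q,\Phi$.

## 2. Level sets

We identify radial functions with their profiles, and write $\omega_n=|B_1|$ and $S(r)=n\omega_nr^{n-1}$. Let $U$ be the Schwarz rearrangement of $u$, and define $L$ by $|B_L|=|\{u>0\}|$. By the Pólya–Szegő inequality, $U\in H_0^1(B_L)$ has Rayleigh quotient at most $1$. Hence $L\ge R$.

The function $u$ is bounded, and smooth in $\Omega$. Its critical points in $\{u>0\}$ form a null set, because $\Delta u\neq0$ there. By the coarea formula, $\mu(t)=|\{u>t\}|$ is therefore absolutely continuous. Thus $U:[0,L]\to[0,\sup u]$ is a decreasing bijection, and both $U$ and its inverse $(\mu/\omega_n)^{1/n}$ are absolutely continuous. In particular, "almost every $r$" and "almost every level $t=U(r)$" mean the same thing, and $U'<0$ a.e. on $(0,L)$.

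For $0<r<L$ put
$$E_r=\{u>U(r)\},\qquad \Sigma_r=\{u=U(r)\},\qquad F(r)=\int_{E_r}u=\int_{B_r}U .$$
On $\Sigma_r$ let $V=|U'(r)|/|\nabla u|$. For a.e. $r$, the coarea formula gives

$$
P(E_r)=\mathcal H^{n-1}(\Sigma_r),\qquad \int_{\Sigma_r}V=S,\qquad \int_{\Sigma_r}|\nabla u|=F. \tag{3}
$$

The second identity is the derivative of $|E_r|=|B_r|$. The third is the derivative in $t$ of $\int_{\{u>t\}}|\nabla u|^2=\int u(u-t)_+$.

Define $D(r)$ by $F=(1+D)S|U'|$. Expanding the square and using (3), we obtain

$$
\int_{\Sigma_r}\frac{(1-V)^2}{V}+2\big(P(E_r)-S\big)=DS. \tag{4}
$$

Both terms on the left are nonnegative. Hence $D\ge0$ and, by Cauchy–Schwarz,

$$
\frac{P(E_r)}{S}-1\le \frac D2,\qquad \int_{\Sigma_r}|1-V|\le S\sqrt D. \tag{5}
$$

Set $\theta=D/(1+D)\in[0,1)$. Then
$$F+SU'=\theta F,\qquad \min\{1,D\}\le2\theta.$$

The next lemma says that if one level set is close to a ball, then the others are close to concentric balls.

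**Lemma 4.** For any choice of origin, $a(r)=|E_r\setminus B_r|$ is Lipschitz on $(0,L)$, and almost everywhere
$$
|a'|\le S,\qquad -S\sqrt{2\theta}\le a'\le\frac nr\,a+S\sqrt{2\theta}. \tag{6}
$$

*Proof.* The volumes $|E_r\cap B_r|=|B_r|-a$ and $|E_r\cup B_r|=|B_r|+a$ are nondecreasing in $r$. So $a$ is Lipschitz and $|a'|\le S$.

Let $f$ be either $\min\{u,U\}$ or $\max\{u,U\}$. Then $A_r=\{f>U(r)\}$ is $E_r\cap B_r$ or $E_r\cup B_r$, respectively. Put $X=\{f=u\}$. We have $\nabla f=\nabla u$ a.e. on $X$ and $\nabla f=\nabla U$ a.e. off $X$. Therefore
$$|A_r|=|E_r\cap X|+|B_r\setminus X|,$$
$$
\int_{U(r)}^\infty P(\{f>t\})\,dt=\int_{A_r}|\nabla f|=\int_{E_r\cap X}|\nabla u|+\int_{B_r\setminus X}|\nabla U|.
$$
Differentiating both identities gives, for a.e. $r$,
$$
\frac{d}{dr}|A_r|=\int_{\Sigma_r\cap X}V+\mathcal H^{n-1}(\partial B_r\setminus X),\qquad
P(A_r)=\int_{\Sigma_r\cap X}1+\mathcal H^{n-1}(\partial B_r\setminus X).
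$$
By (5) and the isoperimetric inequality,
$$\frac d{dr}|A_r|\ge n\omega_n^{1/n}|A_r|^{1-1/n}-S\sqrt D .$$

For the union, $|A_r|\ge|B_r|$, so
$$S+a'\ge S-S\sqrt D.$$
For the intersection, $|A_r|\le|B_r|$, so
$$S-a'\ge\frac nr|A_r|-S\sqrt D=S-\frac nr\,a-S\sqrt D .$$
Since $|a'|\le S$, we may replace $D$ by $\min\{1,D\}\le2\theta$ in both bounds. ∎

## 3. Proof of Proposition 3

Put $m=\|U^q-z^q\|_1$, so that $m\le2$. We show that $m\le C\delta_\Phi$ and that, after a translation, $\|u^q-z^q\|_1\le C\sqrt m$.

**Step 1: $U/z$ is nondecreasing.** On $(0,R)$ we have $(Sz')'=-Sz$, $z'<0$ and $F'=SU$. So $W=Fz+Sz'U$ satisfies
$$W(0)=0,\qquad W'=z'(F+SU')=z'\theta F\le0.$$
Thus $W\le0$. Since $F\ge|B_r|U=rSU/n$,
$$Sz^2(U/z)'=\theta Fz-W\ge\frac rn\,\theta\, SUz .$$
Consequently $k=(U/z)^q$ satisfies
$$nk'\ge r\theta k\ge0\qquad\text{a.e. on }(0,R). \tag{7}$$
Since $\int U^q=\int z^q$, this forces $k(0)\le1$. That is, $u\le M$.

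**Step 2: $m\le C\delta_\Phi$.** Let $K(r)=\int_{B_r}(z^q-U^q)$. By (7), $K$ rises from $K(0)=0$ to its maximum $m/2$, attained in $[0,R]$, and then falls to $K(L)=0$. In particular $K\ge0$.

On $[0,R]$, regard $K$ as a function of $\sigma=\int_{B_r}z^q\in[0,1]$. It is concave, because $dK/d\sigma=1-k$. Hence $K\ge\frac m2\min\{\sigma,1-\sigma\}$, and so
$$K\ge cm\quad\text{on }[r_1,r_2]:=[R/3,\,2R/3].$$

The difference quotient
$$Q(\xi,\eta)=\int_0^1\Phi'\big(s\xi+(1-s)\eta\big)\,ds$$
is continuous on $[0,M^q]^2$ and strictly increasing in each variable. So $\psi(r)=Q(z(r)^q,U(r)^q)$ is nonincreasing, and
$$\psi(r_1)-\psi(r_2)\ge\min_{0\le\eta\le M^q}\big[Q(z(r_1)^q,\eta)-Q(z(r_2)^q,\eta)\big]=c>0 .$$
Equimeasurability and integration by parts now give
$$\delta_\Phi=\int_0^L\psi K'\,dr=\int_0^LK\,d(-\psi)\ge cm .$$

**Step 3: $m$ controls $\theta$.** By (7) and $\theta\le1$,
$$r\theta\le n(k-1)'+r|k-1|.$$
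Multiply by $\varphi=r^nz^{q+1}$ and integrate by parts on $(0,R)$. The boundary term $\varphi\cdot(k-1)=r^nz\,(U^q-z^q)$ vanishes at both ends. Also $n|\varphi'|+r\varphi\le CSz^q$. Therefore
$$
\int_0^Rr^{n+1}z^{q+1}\theta\,dr\le C\int_0^RSz^q|k-1|\,dr\le Cm. \tag{8}
$$

**Step 4: conclusion.** By (8), there is $r_0\in[r_1,r_2]$ at which (5) holds and $\theta(r_0)\le Cm$. Apply (2) to $E_{r_0}$, and translate $\Omega$ so that $y=0$. Since also $a(r_0)\le|B_R|$, we get
$$a(r_0)^2\le C\min\{1,D(r_0)\}\le Cm .$$
For $r<r_0$, integrate the lower bound for $a'$ in (6). For $r>r_0$, integrate the upper bound in the form $(r^{-n}a)'\le r^{-n}S\sqrt{2\theta}$. This gives
$$a(r)\le C\sqrt m+C\left|\int_{r_0}^rs^{n-1}\sqrt{\theta(s)}\,ds\right|\qquad(0<r<R).$$

Multiply by $|(z^q)'(r)|$ and integrate over $(0,R)$. By Fubini's theorem, $s^{n-1}\sqrt{\theta(s)}$ acquires the weight $M^q-z(s)^q$ for $s<r_0$, and the weight $z(s)^q$ for $s>r_0$. In both cases the weight is at most $Cs\,z(s)^q$. Hence
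$$
\int_0^Ra\,|(z^q)'|\,dr\le C\sqrt m+C\int_0^Rs^nz^q\sqrt\theta\,ds\le C\sqrt m. \tag{9}
$$
The last inequality uses Cauchy–Schwarz, (8), and $s^{2n}z^{2q}\le Cs^{n+1}z^{q+1}$.

Finally, $|E_r\triangle B_r|=2a(r)$. The layer-cake formula, integration by parts and $|a'|\le S$ give
$$
\tfrac12\|u^q-U^q\|_1=\int_0^La\,|(U^q)'|\,dr=\int_0^La'\,U^q\,dr
\le m+\int_0^Ra'z^q\,dr=m+\int_0^Ra\,|(z^q)'|\,dr .
$$
By (9) and $m\le2$,
$$\|u^q-z^q\|_1\le 3m+C\sqrt m\le C\sqrt m.$$
Together with Step 2, this proves Proposition 3, and hence Theorem 1. ∎

## 4. From Chiti to Kohler–Jobin

We prove $\delta_{\rm KJ}\ge c\,\alpha_\gamma^2$. Take $q=1$, and define $g:[0,M]\to\mathbb R$ by
$$g(z(r))=w_{B_R}(r)=\frac{R^2-r^2}{2n}.$$
Let $\bar z(r)$ be the mean of $z$ over $B_r$. The equation $-Sz'=\int_{B_r}z$ reads $z'=-r\bar z/n$, so
$$g'(z(r))=1/\bar z(r).$$
On $[0,R]$ the function $\bar z$ is continuous, positive, decreasing and at least $z$. Hence $g\in C^1([0,M])$ and $g(0)=0$. Moreover, $g''(t)\le0$ and $tg'(t)\le1$ on $(0,M)$.

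Put
$$G(t)=\int_0^tg'(s)^2\,ds,\qquad \Phi(t)=tG(t)-2g(t).$$
Then
$$\Phi''=2(g')^2-2g''\,(1-tg')>0\quad\text{on }(0,M).$$
So Proposition 3 applies to $\Phi$, which depends only on $n$.

Testing $-\Delta u=u$ with $G(u)$ gives $\int|\nabla g(u)|^2=\int uG(u)$. Testing $-\Delta w_\Omega=1$ with $g(u)$ and with $w_\Omega$, we then find
$$\int|\nabla(w_\Omega-g(u))|^2=T(\Omega)+\int\Phi(u).$$
For the ball $B_R$, this identity reads $0=T(B_R)+\int\Phi(z)$. Subtracting,
$$
\tau:=T(\Omega)-T(B_R)=\int|\nabla(w_\Omega-g(u))|^2+\delta_\Phi. \tag{10}
$$
Both terms on the right are nonnegative. So $\tau\ge0$, which is the Kohler–Jobin inequality.

Since $\lambda_1(\Omega)=1$, identity (10) also gives $\|w_\Omega-g(u)\|_2\le\sqrt\tau$. By Proposition 3, after a translation, $\|u-z\|_1\le C\sqrt\tau$. As $g$ is Lipschitz and $g(z)=w_{B_R}$, it follows that
$$\int_{B_R}|w_\Omega-w_{B_R}|\le C\sqrt\tau .$$

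Let $B\supset B_R$ be the concentric ball with $T(B)=T(\Omega)$. The functions $w_B$ and $w_\Omega$ are nonnegative and have the same integral, so
$$
\|w_\Omega-w_B\|_1=2\int(w_B-w_\Omega)_+\le2\int(w_B-w_{B_R})+2\int_{B_R}|w_{B_R}-w_\Omega|\le2\tau+C\sqrt\tau .
$$
Since $T(\Omega)\ge T(B_R)$ and $\alpha_\gamma\le2$, we get $\alpha_\gamma^2\le C\min\{\tau,1\}$. Therefore
$$\delta_{\rm KJ}=\big(T(B_R)+\tau\big)^{\frac2{n+2}}-T(B_R)^{\frac2{n+2}}\ge c\min\{\tau,1\}\ge c\,\alpha_\gamma^2 .$$
This is the first inequality of Theorem 2. ∎

## 5. From the torsion function to the resolvent

By scaling and translation, the next lemma gives $\alpha_{\rm res}^2\le C\alpha_\gamma$. This completes the proof of Theorem 2.

**Lemma 5.** Suppose $T(\Omega)=T(B_1)$, and put $d=\|w_\Omega-w_{B_1}\|_1$. Then
$$\|\mathcal R_\Omega-\mathcal R_{B_1}\|_{L^\infty\to L^2}\le5\sqrt d .$$

*Proof.* Write $h_f=\mathcal R_\Omega f-\mathcal R_{B_1}f$. Suppose first that $0\le f\le1$.

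The function $v=\mathcal R_\Omega f$ satisfies $0\le v\le w_\Omega$. It also satisfies $-\Delta v\le f$ weakly in all of $\mathbb R^n$. To see this, test its equation with $\phi\min\{v/\varepsilon,1\}$, where $0\le\phi\in C_c^\infty(\mathbb R^n)$, and let $\varepsilon\to0$.

In particular, $w_\Omega+|x-x_0|^2/(2n)$ is subharmonic for every $x_0$. The mean value inequality on $B_1(x_0)$ gives
$$w_\Omega\le\frac{T(\Omega)}{|B_1|}+\frac1{2n}\le\frac1n .$$
Hence
$$\|h_1\|_2^2\le \frac dn,\qquad\int_{|x|>1}h_f^2\le\int_{|x|>1}w_\Omega^2\le \frac dn. \tag{11}$$

For $r>1$, let $H_r\ge0$ be the harmonic function in $B_r$ with $H_r-w_\Omega\in H^1_0(B_r)$. Put $t=(r^2-1)/(2n)$, which is the value of $w_{B_r}$ on $\partial B_1$. The weak maximum principle gives
$$\mathcal R_\Omega f\le\mathcal R_{B_r}f+H_r\ \text{ in }B_r,\qquad \mathcal R_{B_r}f\le\mathcal R_{B_1}f+t\ \text{ in }B_1 .$$
So $h_f-t\le H_r$ in $B_1$. By the mean value property,
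$$\int_{B_1}(h_f-t)_+\le|B_1|\,H_r(0)=\frac1{nr^{n-1}}\int_{\partial B_r}w_\Omega .$$
Integrate over $t\in(0,\infty)$, using $dt=r\,dr/n$:
$$\frac12\int_{B_1}(h_f)_+^2\le\frac1{n^2}\int_{|x|>1}|x|^{2-n}w_\Omega\le\frac d{n^2}.$$
With (11) and $n\ge2$, this shows that $\|(h_f)_+\|_2^2\le d$ whenever $0\le f\le1$.

Now let $|f|\le1$. By linearity, $\pm h_f=2h_{(1\pm f)/2}-h_1$. Hence
$$|h_f|\le2\big(h_{(1+f)/2}\big)_++2\big(h_{(1-f)/2}\big)_++|h_1|,$$
and so $\|h_f\|_2\le5\sqrt d$. ∎

**Remark.** Theorem 1.3 of [1] also states that $\delta_{\rm KJ}(\Omega_j)\to0$ if and only if $\alpha_\gamma(\Omega_j)\to0$. One direction is Theorem 2. For the other, rescale and translate so that $T(\Omega_j)=T(B_1)$ and $w_{\Omega_j}\to w_{B_1}$ in $L^1$. Let $\zeta$ be the $L^2$-normalized first eigenfunction of $B_1$. By Lemma 5,
$$\frac1{\lambda_1(\Omega_j)}\ge\int\zeta\,\mathcal R_{\Omega_j}\zeta\longrightarrow\frac1{\lambda_1(B_1)}.$$
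Since the deficits are nonnegative, they tend to zero.

## References

1. V. Amato, L. Barbato, E. Cristoforoni, A. L. Masiello, C. Nitsch, C. Trombetti, F. Villone, *A unified quantitative approach to Chiti and Kohler–Jobin inequalities*, arXiv:2610.31063.
2. M. Allen, D. Kriventsov, R. Neumayer, *Linear stability implies nonlinear stability for Faber–Krahn type inequalities*, arXiv:2107.03495.
3. M. Allen, D. Kriventsov, R. Neumayer, *Sharp quantitative Faber–Krahn inequalities and the Alt–Caffarelli–Friedman monotonicity formula*, arXiv:2107.03505.
4. M. Allen, D. Kriventsov, R. Neumayer, *Quantitative resolvent and eigenfunction stability for the Faber–Krahn inequality*, arXiv:2504.13053.
5. G. Chiti, *A reverse Hölder inequality for the eigenfunctions of linear second order elliptic operators*, Z. Angew. Math. Phys. 33 (1982), 143–148.
6. A. Figalli, F. Maggi, A. Pratelli, *A mass transportation approach to quantitative isoperimetric inequalities*, Invent. Math. 182 (2010), 167–211.
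7. N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008), 941–980.
8. A. Guerra, J. M. Machado, J. P. G. Ramos, *On the effective sharp stability of the Faber–Krahn inequality*, arXiv:2609.07772.
9. M.-T. Kohler-Jobin, *Une méthode de comparaison isopérimétrique de fonctionnelles de domaines de la physique mathématique, I*, Z. Angew. Math. Phys. 29 (1978), 757–766.
10. G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697–718.
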